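\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\mm}{{\mathfrak{m}}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Fil}{{\rm Fil}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{theorem}[pro]{Theorem}

\begin{document}

\title[On the characteristic of the deformation ring]{On the characteristic of the deformation ring of Curves with many Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hurwitz's bound $|G|\leq 84(g-1)$ holds for smooth curves over every connected scheme that is not an $\F_p$-scheme for some prime $p$. More precisely, a curve in characteristic $p$ with a group of more than $12(g-1)$ automorphisms lifts to characteristic zero as soon as it lifts to one Artin ring in which $p\neq 0$, and we read off from the ramification filtrations whether it does. The main tool is a proof, over Artin rings, of the congruence of Bertin and Green--Matignon for elementary abelian groups.
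\end{abstract}


\maketitle

Let $X$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $G$ be a subgroup of $\Aut(X)$. The order of $G$ can be far larger than the bound $84(g-1)$ that Hurwitz \cite{Hu} proved in characteristic zero \cite{St}. When this happens, the couple $(X,G)$ cannot be lifted to characteristic zero. This argument needs a fibre of characteristic zero, and it says nothing about liftings to rings of characteristic $p^2,p^3,\ldots$. In this paper we show that there are no such liftings either.

The equivariant deformations of $(X,G)$ are governed by a complete local algebra $R(X,G)$ over the Witt vectors of $k$. J.~Bertin and A.~M\'ezard \cite{BM} reduced its study to the wildly ramified points. G.~Cornelissen and F.~Kato \cite{CK} studied it modulo $p$ for ordinary curves, and A.~Kontogeorgis \cite{Ko} bounded the dimension of its tangent space for arbitrary groups. We are concerned with its characteristic $\nu(X,G)$, which is zero or a power of $p$.

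This invariant was introduced by G.~Cornelissen and A.~M\'ezard \cite{CM}. Their paper opens with a couple that violates Hurwitz's bound, and asks whether it lifts to some ring of characteristic $p^2$. They proved that $\nu(X,G)\in\{0,p\}$ if the action is weakly ramified, {\em i.e.}, if all second ramification groups are trivial. Their proof uses explicit equations for the local deformations, which are not available for other ramification filtrations. The problem is discussed further in \cite{Co}. Much has been learned since about liftings to characteristic zero: see \cite{CGH} for obstructions, \cite{OW},\cite{Pop} for cyclic groups, and \cite{BW},\cite{BWZ},\cite{Ob} and the recent preprint \cite{Ha} for metacyclic groups. The obstructions in these works come from the generic fibre of a lifting, so they do not apply over an Artin ring.

Our main result, theorem \ref{main}, puts no restriction on $p$ or on the ramification. {\em If $|G|>12(g-1)$, then $\nu(X,G)$ is $0$ or $p$, and it is $0$ exactly when every stabilizer belongs to a short explicit list.} In particular $p$ kills $R(X,G)$ whenever $|G|>84(g-1)$. This answers the question of Cornelissen and M\'ezard for every couple that violates Hurwitz's bound, and it gives the following form of Hurwitz's theorem (corollary \ref{hurwitz}): {\em if a smooth proper curve of genus $g\geq 2$ over a connected scheme $S$ has more than $84(g-1)$ automorphisms, then some prime number is zero on $S$.}

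The proof rests on a local statement that holds for all conductors. Suppose that $(\Z/p\Z)^n$ acts on $k[[t]]$ and that the action lifts to characteristic zero. A complement of $\langle\sigma\rangle$ then permutes the fixed points of $\sigma\neq 1$ in the generic fibre freely, so their number is divisible by $p^{n-1}$. This is the congruence of Bertin \cite{Be} and Green--Matignon \cite{GM}. Over an Artin ring there are no points to count. We prove in theorem \ref{congruence} that the congruence nevertheless holds as soon as $p\neq0$ in the ring. The freeness of the action is replaced by an identity that puts $p$ in the ideal generated by the fixed ideal of $\sigma$ and the different of the complement.

In section \ref{prelim} we fix notation and recall some standard facts. The obstructions over Artin rings are constructed in section \ref{obstr}. There we also show that a ring over which a large $p$-group lifts has to be highly ramified, so that the problem cannot be tested on truncated Witt vectors. In section \ref{local} we classify the local actions with small different that pass these obstructions. The global results and some examples are given in section \ref{global}. We do not claim that the constant $12$ is optimal.

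\section{Actions on Power Series Rings}\label{prelim}

The material of this section is known; see \cite{BM} and \cite[IV]{Se}.

\subsection{The deformation ring}
Let $W$ be the ring of Witt vectors of $k$, and let $\mathcal{C}$ be the category of local Artin $W$-algebras with residue field $k$. A deformation of $(X,G)$ over $A\in\mathcal{C}$ is a smooth proper curve over $A$ with an action of $G$, together with an equivariant identification of its special fibre with $X$. Since $g\geq 2$, the functor of deformations is pro-represented by a complete noetherian local $W$-algebra $R(X,G)$. By Krull's intersection theorem, $\nu(X,G)\neq p$ if and only if there is a deformation over some $A\in\mathcal{C}$ in which $p\neq 0$.

A {\em local action} is a faithful action of a finite group on $k[[t]]$ by $k$-algebra automorphisms. A {\em lifting} of it to $A$ is an action on $A[[t]]$ by $A$-algebra automorphisms that reduces to it. A deformation of $(X,G)$ over $A$ induces a lifting to $A$ of the local action of every stabilizer. We say that a couple, or a local action, {\em lifts to characteristic zero} if it lifts to a discrete valuation ring that is a finite extension of $W$. For a couple this implies $\nu(X,G)=0$.

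\begin{theorem}[Local-global principle, {\cite[3.3.4]{BM}, \cite{GM}}]\label{locglob}
The couple $(X,G)$ lifts to characteristic zero if and only if the local actions of all the stabilizers do.
\end{theorem}

\subsection{Fixed ideals and quotients}
Until the end of section \ref{local}, $G$ is the group of a local action. We fix a lifting to $\O=A[[t]]$, where $A\in\mathcal{C}$ has maximal ideal $\mm_A$. An element $g\in G$ acts by substitution, $g(f)=f(g(t))$, and $f'$ denotes $df/dt$.

If $f\in\O$ has nonzero reduction in $k[[t]]$, we write $\deg f$ for the order of this reduction. By Weierstrass preparation such an $f$ is not a zero divisor, it is invertible in $A((t))$, and $\O/(f)$ is a free $A$-module of rank $\deg f$.

\begin{lemma}\label{degree}
If $\deg f_1<\deg f$ and $af_1\in(f)$ for some $a\in A$, then $a=0$.
\end{lemma}
\begin{proof}
The image of $f_1$ in the free module $\O/(f)$ is nonzero modulo $\mm_A$, so it is part of a basis.
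\end{proof}

For $g\neq1$ we put
\[
F_g=g(t)-t,\qquad i(g)=\deg F_g,\qquad \Delta_g(f)=\frac{g(f)-f}{F_g}\in\O .
\]
The ideal $(F_g)$ is generated by all the differences $g(f)-f$. It follows that $F_{gh}\in(F_g,F_h)$, that $(F_g)$ depends only on the group $\langle g\rangle$, and that $h(F_g)$ generates $(F_{hgh^{-1}})$. For a subgroup $H$ of $G$ we put
\[
x_H=\prod_{h\in H}h(t),\qquad S_H=\sum_{h\in H}h(t).
\]

\begin{lemma}\label{quotient}
We have $\O^H=A[[x_H]]$, and $1,t,\ldots,t^{|H|-1}$ is a basis of $\O$ over this ring. In $\O[[s]]$,
\begin{equation}\label{factor}
x_H(s)-x_H(t)=\mathrm{unit}\cdot\prod_{h\in H}\big(s-h(t)\big).
\end{equation}
\end{lemma}
\begin{proof}
Since $\deg x_H=|H|$, Weierstrass division shows that the given elements form a basis over $A[[x_H]]$. The differences of the elements $h(t)$ are not zero divisors. Hence neither is their Vandermonde determinant, and an invariant element involves only the basis vector $1$. The left side of (\ref{factor}) vanishes at each $s=h(t)$, so for the same reason it is divisible by the product. Both have order $|H|$ in $s$ modulo the maximal ideal of $\O$, so the quotient is a unit.
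\end{proof}

By differentiating (\ref{factor}) at $s=t$ we see that $x_H'$ is a unit times $\prod_{h\neq1}F_h$. As $S_H$ is a power series in $x_H$, we get
\begin{equation}\label{trace-der}
S_H'\in(F_h)\qquad\mbox{for all } h\in H,\ h\neq 1 .
\end{equation}
By putting $s=g(t)$ in (\ref{factor}) we get
\begin{equation}\label{coset}
g(x_H)-x_H=\mathrm{unit}\cdot\prod_{h\in H}F_{gh}\qquad\mbox{for } g\notin H.
\end{equation}
If $H$ is normal, then the action of $G/H$ on $A[[x_H]]$ lifts the local action of $G/H$ on $k[[t]]^H$. Thus {\em every subquotient of the local action lifts to the same ring $A$}. We will use this without further comment.

\subsection{The ramification filtration}
We write $G=P\rtimes C$, where $P$ is a $p$-group and $C=\langle\theta\rangle$ is cyclic of order $m$ prime to $p$. The elements outside $P$ have $i(g)=1$. The numbers $i(\sigma)-1$, for $1\neq\sigma\in P$, are the (lower) {\em jumps}. They are positive and congruent to each other modulo $p$. The ramification subgroups are normal in $G$, and their successive quotients inside $P$ are elementary abelian. In particular the first proper ramification subgroup of $P$ contains the Frattini subgroup $\Phi(P)$, and by (\ref{coset}) the smallest jump of $P$ is also a jump of $P/\Phi(P)$.

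The contribution of the local action to the Riemann--Hurwitz formula is
\[
\delta(G)=\frac{1}{|G|}\sum_{g\neq1}i(g).
\]
For a normal subgroup $H$, equation (\ref{coset}) gives
\begin{equation}\label{delta}
\delta(G)=\delta(G/H)+\frac{\delta(H)}{[G:H]},\qquad\mbox{and in particular}\qquad
\delta(G)=1-\frac1m+\frac{\delta(P)}{m}.
\end{equation}
Finally, recall that the upper jumps $u_1<\cdots<u_\ell$ of a local action of $\Z/p^\ell\Z$ satisfy
\begin{equation}\label{schmid}
u_{l+1}\geq p\,u_l ;
\end{equation}
see for instance \cite[Thm.~1.1]{OP}.

\section{Obstructions over Artin Rings}\label{obstr}

\subsection{The group $\Z/p\Z\times\Z/p\Z$}
For an element $\sigma$ of order $p$, the series $S_{\langle\sigma\rangle}-pt$ is a sum of differences $\sigma^l(t)-t$. So we can define $\gamma_\sigma\in\O$ by
\[
\gamma_\sigma F_\sigma=S_{\langle\sigma\rangle}-pt .
\]
Differentiating and using (\ref{trace-der}), we find
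\begin{equation}\label{gamma}
\gamma_\sigma F_\sigma'\equiv-p \pmod{F_\sigma}.
\end{equation}
The next lemma comes from the classical relation between the norms of the subgroups of $(\Z/p\Z)^2$.

\begin{lemma}\label{ranktwo}
Suppose that $V=\langle\sigma,\tau\rangle\subseteq G$ is isomorphic to $(\Z/p\Z)^2$. Then:
\begin{enumerate}
\item[(a)] $p\in(F_\sigma,F_\tau)$;
\item[(b)] if $V$ stabilizes an ideal $(f)$ with $\deg f=1$, then $p=0$ in $A$;
\item[(c)] $\gamma_\sigma\,\Delta_\tau(F_\sigma)\in(F_\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $L$ runs over the $p+1$ subgroups of order $p$ of $V$, then
\begin{equation}\label{norm-rel}
pt=\sum_L S_L-S_V .
\end{equation}
Differentiating and using (\ref{trace-der}) we obtain (a). In (b) the group $V$ acts trivially on $\O/(f)=A$. Hence $F_\sigma,F_\tau\in(f)$, and $p=0$ by (a).

For (c) we rewrite (\ref{norm-rel}) as
\[
\gamma_\sigma F_\sigma=S_V-\sum_{L\neq\langle\sigma\rangle}S_L
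\]
and apply $\tau-1$. This kills $S_V$ and $S_{\langle\tau\rangle}$. For each remaining $L$, the series $(\tau-1)S_L$ is divisible by $\tau(x_L)-x_L$, because $S_L\in A[[x_L]]$. The coset $\tau L$ contains $\tau$ and also a generator of $\langle\sigma\rangle$, so by (\ref{coset}) this series is divisible by $F_\tau F_\sigma$. Therefore $\Delta_\tau(\gamma_\sigma F_\sigma)\in(F_\sigma)$. But
\[
\Delta_\tau(\gamma_\sigma F_\sigma)=\gamma_\sigma\Delta_\tau(F_\sigma)+\tau(F_\sigma)\Delta_\tau(\gamma_\sigma),
\]
and $\tau(F_\sigma)\in(F_\sigma)$.
\end{proof}

\subsection{Elementary abelian groups}

\begin{theorem}\label{congruence}
If a local action of $G=(\Z/p\Z)^n$ lifts to a ring $A\in\mathcal{C}$ in which $p\neq0$, then $p^{n-1}$ divides $i(\sigma)$ for every $\sigma\neq1$.
\end{theorem}
\begin{proof}
Let $H$ be a complement of $\langle\sigma\rangle$, and put
\[
d=|H|=p^{n-1},\qquad F=F_\sigma,\qquad D=\prod_{h\in H,\ h\neq1}\big(t-h(t)\big).
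\]
For $h\in H$, the series $h(D)=\prod_{h_1\neq h}(h(t)-h_1(t))$ is a unit times $D$. For $\psi(s)\in\O[[s]]$ we define
\[
\Lambda(\psi)=\sum_{h\in H}\frac{\psi(h(t))}{h(D)}\in A((t)),
\]
where $h(t)$ is substituted for $s$ and the coefficients of $\psi$ are left unchanged. By Lagrange's interpolation formula, $\Lambda(\psi)$ is the coefficient of $s^{d-1}$ in the remainder of $\psi$ on division by $\prod_h(s-h(t))$. So $\Lambda(\psi)\in\O$, and
\begin{equation}\label{lagrange}
D\,\Lambda(\psi)=\psi(t)+\sum_{h\neq1}w_h\,\psi(h(t)),\qquad w_h=D/h(D)\in\O^* .
\end{equation}
We apply this formula twice.

First we take $\psi(s)=(F(s)-F(t))/(s-t)$. Then (\ref{lagrange}) says that
\[
F'+\sum_{h\neq1}w_h\Delta_h(F)\in(D).
\]
We multiply by $\gamma_\sigma$. The first term becomes $-p$ modulo $F$ by (\ref{gamma}), and the other terms become $0$ modulo $F$ by lemma \ref{ranktwo}(c). Hence
\begin{equation}\label{key}
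p\in(F,D).
\end{equation}

Next we write $i(\sigma)=bd+r$ with $0\leq r<d$, and we expand
\[
\varphi:=t^{d-1-r}F=\sum_{l=0}^{d-1}\varphi_l\,t^l,\qquad\varphi_l\in\O^H .
\]
We have $\deg\varphi=bd+d-1$, and the reduction of $\varphi_lt^l$, if it is nonzero, has order congruent to $l$ modulo $d$. Therefore $\deg\varphi_{d-1}=bd$. We take $\psi(s)=\varphi(s)\in A[[s]]$. Its values $\psi(h(t))=h(\varphi)=\sum_l\varphi_l\,h(t)^l$ lie in $(F)$, and Lagrange's formula gives $\Lambda(\psi)=\varphi_{d-1}$. So (\ref{lagrange}) shows that $D\varphi_{d-1}\in(F)$, and by (\ref{key})
\[
p\,\varphi_{d-1}\in(F).
\]
If $r>0$, then $\deg\varphi_{d-1}<\deg F$, and lemma \ref{degree} gives $p=0$. Thus $r=0$.
\end{proof}

\subsection{The action of the tame part}\label{tame-sub}
Let $\xi\in k$ be the primitive $m$-th root of unity such that $\theta(t)\equiv\xi t \pmod{t^2}$ in $k[[t]]$. We put
\[
\F_p(\xi)=\F_q,\qquad q=p^n,
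\]
so that $n$ is the order of $p$ modulo $m$. By an {\em irreducible section} of $P$ we mean an elementary abelian quotient $Z=P'/P''$ of $C$-stable subgroups of $P$ that is irreducible under conjugation by $C$. Then $Z\rtimes C$ is a subquotient of $G$, and $Z$ has a single jump. For the restrictions on the tame action in characteristic zero, see \cite{CGH}.

\begin{lemma}\label{tame}
Suppose that $p\neq0$ in $A$. Let $Z$ be an irreducible section of $P$ on which $C$ acts nontrivially, and let $j$ be its jump. Then $|Z|=q$, the eigenvalues of $\theta$ on $Z$ are the $\xi^{-p^a}$ with $0\leq a<n$, and
\[
j\equiv-p^a\pmod m\qquad\mbox{for some } 0\leq a<n .
\]
\end{lemma}
\begin{proof}
Passing to $Z\rtimes C$ replaces $\xi$ by its conjugate $\xi^{|P''|}$, so we may assume that $G=Z\rtimes C$. We denote the Teichm\"uller lift of $\xi$ again by $\xi$. After replacing $t$ by $\frac1m\sum_l\xi^{-l}\theta^l(t)$ we have $\theta(t)=\xi t$ in $\O$. If we write $\sigma(t)=\sum_l c_l(\sigma)t^l$, then
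\begin{equation}\label{weights}
c_l(\theta\sigma\theta^{-1})=\xi^{l-1}c_l(\sigma).
\end{equation}

Let $I\subseteq\mm_A$ be the ideal generated by the $c_0(\sigma)$, $\sigma\in Z$. Suppose that $I=0$. Then $c_1$ is a homomorphism $G\rightarrow A^*$, so it is trivial on $Z=[Z,C]$. For $1\neq\sigma\in Z$, the constant term of $S'_{\langle\sigma\rangle}$ is therefore $p$. But $S'_{\langle\sigma\rangle}\in(F_\sigma)\subseteq(t)$ by (\ref{trace-der}), a contradiction.

So $I\neq0$. Since $c_1(\sigma)\equiv1$ modulo $\mm_A$ for $\sigma\in Z$, the map $c_0:Z\rightarrow I/\mm_AI$ is a homomorphism, and it is nonzero by Nakayama's lemma. By (\ref{weights}), $\xi^{-1}$ is an eigenvalue of $\theta$ on $Z$. The reduction of $c_{j+1}$ is a nonzero homomorphism $Z\rightarrow k$, so $\xi^j$ is an eigenvalue too. As $Z$ is irreducible, the eigenvalues are simple and conjugate over $\F_p$, and the lemma follows.
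\end{proof}

\subsection{Two groups of order eight}

\begin{lemma}\label{eight}
Let $p=2$, and suppose that $2\neq0$ in $A$.
\begin{enumerate}
\item[(a)] If $G=\langle v\rangle\times\langle\sigma\rangle$, with $v$ of order $4$ and $\sigma$ of order $2$, then $i(\sigma)\neq2$.
\item[(b)] If $G=\langle a,b\rangle$ is the quaternion group $Q_8$, with centre $\langle z\rangle$, then $i(z)\geq i(a)+i(b)+i(ab)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\tau=v^2$. Here $\gamma_\sigma=1$, so $\Delta_\tau(F_\sigma)\in(F_\sigma)$ by lemma \ref{ranktwo}(c). Hence
\[
f=\Delta_\tau(tF_\sigma)=F_\sigma+\tau(t)\Delta_\tau(F_\sigma)
\]
generates $(F_\sigma)$. It is $\tau$-invariant, since $\tau(F_\tau)=-F_\tau$. The ideal that it generates in $A[[x_{\langle\tau\rangle}]]$ is stable under $G/\langle\tau\rangle\cong(\Z/2\Z)^2$. If $i(\sigma)=2$, then $f$ has degree one in this ring, contrary to lemma \ref{ranktwo}(b).

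(b) Let $c=ab$. We apply lemma \ref{ranktwo}(a) to $G/\langle z\rangle$. Since $az=a^{-1}$ and $bz=b^{-1}$, equation (\ref{coset}) gives $2\in(F_a^2,F_b^2)$. As $F_a\in(F_b,F_c)$ and $F_b\in(F_a,F_c)$, we obtain $2\in(F_aF_b,F_bF_c,F_aF_c)$. Each of $F_a,F_b,F_c$ divides $F_z$. Therefore $2F_z\in(F_aF_bF_c)$, and lemma \ref{degree} applies.
\end{proof}

\subsection{The position of $p$ in the ring}
The following result is not needed for the main theorem. It shows that the rings of characteristic $p^2$ that we have to exclude are arbitrarily far from $W/p^2W$. For an automorphism of order $p$, compare \cite{Na} and \cite{BM}.

\begin{pro}\label{depth}
Suppose that a local action of a nontrivial $p$-group $P$, with smallest jump $j$, lifts to $A$. Put $\phi=|P|(p-1)/p$. Then $p\in\mm_A^{\lceil\phi j/(j+1)\rceil}$.
\end{pro}
\begin{proof}
We filter $\O$ by giving $t$ the weight $1$ and $\mm_A$ the weight $j+1$. Thus $\Fil^r$ is the sum of the ideals $\mm_A^at^b\O$ with $a(j+1)+b\geq r$. Every $F_g$ lies in $\Fil^{j+1}$. Let $H$ be a subgroup of index $p$ in $P$, and let $y=x_H$. Then $y\equiv t^{|H|}$ modulo $\Fil^{|H|+1}$. By looking at the terms of smallest weight we see that $\sum_l a_ly^l\in\Fil^r$, with $a_l\in A$, implies $a_l\in\Fil^{r-l|H|}$ for all $l$.

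Consider $x_P$ as a power series in $y$; it has degree $p$. By (\ref{factor}) for $P/H$ and by (\ref{coset}), $dx_P/dy$ is a unit times $\prod_{g\notin H}F_g$, so it lies in $\Fil^{\phi(j+1)}$. Its coefficient of $y^{p-1}$ is $p$ times a unit. Hence $p\in\Fil^{\phi j}$.
\end{proof}

In particular, a discrete valuation ring of mixed characteristic over which the action lifts has absolute ramification index at least $\phi/2$, and at least $\phi$ if $j\geq\phi$.

\section{Local Actions with Small Different}\label{local}

\subsection{Three types of liftable actions}\label{types}
We consider the following local actions.
\begin{enumerate}
\item[(I)] $G$ is cyclic.
\item[(II)] $G=\Z/p\Z\rtimes\Z/m\Z$, where $m>1$, the group $\Z/m\Z$ acts faithfully, and the jump is congruent to $-1$ modulo $m$; or $p=3$ and $G$ is dihedral of order $18$.
\item[(III)] $G=\F_q\rtimes\mu_m$, where $q>p$ is a power of $p$, the group $\mu_m\subseteq\F_q^*$ acts by multiplication, either $m=q-1$ or $(q,m)=(9,4)$, and the only jump is $j=q-q/p-1$.
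\end{enumerate}

\begin{lemma}\label{normal-form}
An action of type {\rm (III)} is isomorphic to the action of the Galois group of $k((x))(y)$ over $k((x^m))$, where $y^q-y=x^{-j}$.
\end{lemma}
\begin{proof}
We have $j\equiv-q/p \pmod m$, so $j$ is prime to $m$. Moreover $\F_q=\F_p(\xi)$, in agreement with the notation of \ref{tame-sub}. Write $k((t))^P=k((x))$ with $\theta(x)=\xi x$. The leading coefficient of $\sigma(t)-t$ shows, as in (\ref{weights}), that $\xi^j$ is an eigenvalue of $\theta$ on $P$. So there is an isomorphism $\alpha:P\rightarrow\F_q\subset k$ with $\alpha(\theta\sigma\theta^{-1})=\xi^j\alpha(\sigma)$. By the additive form of Hilbert's theorem 90 there is a $y$ with $\sigma(y)=y+\alpha(\sigma)$ for all $\sigma\in P$. The element $\xi^j\theta(y)$ has the same property, so after averaging we may assume that $\theta(y)=\xi^{-j}y$.

Now $f=y^q-y$ lies in $k((x))$ and involves only monomials $x^{-l}$ with $l\equiv j \pmod m$. By adding to $y$ a series in such monomials, we may assume that only exponents $l>0$ with $q\nmid l$ occur. Write $l=l_0p^b$ with $p\nmid l_0$ and $0\leq b<n$. The congruence on $l$ shows that $l_0$ determines $b$. Hence the jump of the subextension $w^p-w=f$ is the largest $l_0$ that occurs, and this has to be $j$. Every $l_0$ is congruent modulo $m$ to minus a power of $p$. If $m=q-1$, then $j$ is the least positive integer with this property, so $l=j$. If $(q,m)=(9,4)$, then $l_0\in\{1,5\}$ and $b=0$. In both cases $f$ is $x^{-j}$ times a unit of $k[[x^m]]$. Since $p\nmid j$, the unit can be absorbed in $x$.
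\end{proof}

\begin{pro}\label{lift}
The actions of types {\rm (I), (II)} and {\rm (III)} lift to characteristic zero.
\end{pro}
\begin{proof}
For type (I) this is the theorem of Obus--Wewers \cite{OW} and Pop \cite{Pop}. For type (II) it is \cite[Thm.~2.1]{BWZ} when $|P|=p$, and it is proved in \cite{Ob} for the dihedral group of order $18$.

Liftings of elementary abelian actions with the jump of type (III) are due to Matignon \cite{Ma}. We give a construction that keeps track of the tame part. By lemma \ref{normal-form}, the case $(q,m)=(9,4)$ is a restriction of the case $(9,8)$, so we may assume that $m=q-1$.

Let $[b]\in W$ be the Teichm\"uller lift of $b\in\F_q$, and let $\Tr[b]=\sum_{l<n}[b]^{p^l}\in\Z_p$. For $a\in\F_q$ and $r\geq 1$, the sum $\sum_{b\in\F_q^*}\Tr[ab]\,[b]^r$ vanishes unless $r\equiv-p^l \pmod{q-1}$ for some $l$. The least such $r$ is $j$. By taking logarithms we obtain, in $W[[T]]$,
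\[
\prod_{b\in\F_q^*}\big(1-[b]T\big)^{\Tr[ab]}=1+c_aT^j+\cdots,\qquad c_a=-\frac{q-1}{j}\,[a]^{q/p}.
\]
We choose integers $e_b\geq0$, congruent to $\Tr[b]$ modulo a high power of $p$. Then the polynomials $f_a=\prod_{b\in\F_q^*}(1-[b]T)^{e_{ab}}$ have constant term $1$ and satisfy $f_a\equiv1+c_aT^j$ modulo $(p^2,T^{j+1})$.

Let $\lambda=\zeta_p-1$. Let $R$ be a discrete valuation ring, finite over $W$, that contains $\lambda$ and an element $\pi$ with $\pi^j=\lambda^p$, and let $K$ be its fraction field. We put $T=\pi/x$. Modulo $p$-th powers, the $f_a$ form a group of order $q$, and the substitutions $x\mapsto[b]x$ permute them. Their $p$-th roots therefore define a curve $Y$ that is a Galois cover of degree $q(q-1)$ of the line with coordinate $x^{q-1}$. Since $\sum_be_{ab}\equiv0 \pmod p$, the cover of the $x$-line is branched only at the $q-1$ points $x=[b]\pi$, with index $p$. Thus
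\[
2g_Y-2=-2q+(q-1)(q-q/p)=-2q+(q-1)(j+1).
\]

On the other hand, $(f_a-1)/\lambda^p$ lies in $R[1/x]$ and reduces to $-a^{q/p}x^{-j}$. So the equation $(1+\lambda w)^p=f_a$, divided by $\lambda^p$, reduces to $w^p-w=-a^{q/p}x^{-j}$. As $a$ varies, these equations generate the extension $y^q-y=x^{-j}$ of $k(x)$, which has degree $q$. It follows that the normalization of $\mathbb{P}^1_R$ in $K(Y)$ has an integral special fibre, birational to the curve $y^q-y=x^{-j}$, on which the Galois group acts faithfully. This curve has genus $g_Y$, so the special fibre is smooth. The completed local ring at the point over $x=0$ of the special fibre is the required lifting.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{classification}
Suppose that a local action lifts to a ring $A\in\mathcal{C}$ in which $p\neq0$, and that $\delta(G)<13/6$. Then either the action is of type {\rm (I), (II)} or {\rm (III)}, or
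\begin{equation}\label{exceptional}
p=2\qquad\mbox{and}\qquad 3/2\leq\delta(G)\leq2 .
\end{equation}
\end{theorem}
\begin{proof}
By (\ref{delta}), every quotient of $G$ also has $\delta<13/6$.

\smallskip
{\bf Step 1: $P$ is cyclic.} Let $|P|=p^\ell$, and suppose that $G$ is not cyclic. Then $C$ acts nontrivially on $P/\Phi(P)$. By lemma \ref{tame}, $m$ divides $p-1$, the action of $C$ is faithful, and $u_1\equiv-1 \pmod m$. In particular $p$ is odd. If $\ell=1$ we have type (II). In general $u_\ell\geq p^{\ell-1}(m-1)$ by (\ref{schmid}). The conductor-discriminant formula gives $\delta(P)\geq(1-1/p)u_\ell$, so
\[
\delta(G)\geq\frac12+\frac{(p-1)p^{\ell-2}}{2}.
\]
If $\ell\geq2$, this forces $p=3$, $\ell=2$ and $m=2$, which is again type (II).

\smallskip
From now on $P$ is not cyclic. Let $V=P/\Phi(P)$, and let $j$ be the smallest jump of $P$. Then $|V|\geq p^2$, and by theorem \ref{congruence}
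\begin{equation}\label{first-jump}
|V|/p\quad\mbox{divides}\quad j+1 .
\end{equation}

\smallskip
{\bf Step 2: $m=1$.} We have $\delta(P)\geq\frac34(j+1)$, so $j=1$. By (\ref{first-jump}), $p=2$ and $|V|=4$. All the numbers $i(\sigma)$ are even, and $i(\sigma)\geq4$ on $\Phi(P)$. If $|P|\geq16$, then
\[
\delta(P)\geq\frac{2(|P|-1)+2(|P|/4-1)}{|P|}\geq\frac94,
\]
which is excluded. So $|P|\leq8$, and $\delta(P)\geq 3/2$ is a multiple of $1/4$. This gives (\ref{exceptional}).

\smallskip
{\bf Step 3: if $m>1$, then $V$ is irreducible.} The group $C$ acts nontrivially on $V$. Otherwise, in the action of $V\times C$, the ideal $(F_\theta)$ of degree one would be stable under $V$, contrary to lemma \ref{ranktwo}(b). If $V$ is reducible, then by Maschke's theorem $G$ has a quotient $U\rtimes C$ with $U=Z\oplus Z'$, where $Z$ and $Z'$ are irreducible and $C$ acts nontrivially on $Z$. By lemma \ref{tame} we have $|Z|=q$, so $|U|\geq pq$. By theorem \ref{congruence}, $q$ divides $i(\sigma)$ for all $1\neq\sigma\in U$. Hence $\delta(U)\geq q-1/p$, and
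\[
\delta(U\rtimes C)\geq1+\frac{q-1}{m}-\frac{1}{pm}.
\]
Since $m$ divides $q-1$, this forces $m=q-1$.

On a summand with nontrivial action write $i(\sigma)=cq$. Lemma \ref{tame} gives $c\equiv q-p^a \pmod{q-1}$ for some $0\leq a<n$, so $c\geq c_0:=q-q/p$. Thus $i(\sigma)\geq c_0q$ for all nontrivial $\sigma\in Z$, and even for all nontrivial $\sigma\in U$ if $C$ acts nontrivially on $Z'$. If $C$ acts trivially on $Z'$, then $|U|=pq$. In both cases these elements make up a proportion of at least $(q-1)/(pq)$ of $U$. We can therefore add $(c_0-1)(q-1)/p$ to our bound for $\delta(U)$, and we get
\[
\delta(U\rtimes C)\geq2+\frac{c_0-1-1/m}{p}.
\]
If $p=2$, then $c_0\geq2$ and $m\geq3$. If $p$ is odd, then $c_0\geq p-1$ and $m\geq2$. In both cases the right side is at least $13/6$, a contradiction.

\smallskip
{\bf Step 4: the quotient $V\rtimes C$ is of type {\rm (III)}.} We now know that $|V|=q=p^n$ with $n\geq2$, and in particular $m\geq3$. By (\ref{first-jump}) we can write $j+1=rq/p$. Let $e=(q-1)/m$. Multiplying the congruence of lemma \ref{tame} by $p$, we get
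\begin{equation}\label{r-cong}
p-r\equiv p^b\pmod m\qquad\mbox{for some } 0\leq b<n .
\end{equation}
So $m'=\gcd(m,p-1)$ divides $r$. Also $(p-1)/m'$ divides $e$, because both $m$ and $p-1$ divide $q-1$. Hence $re=N(p-1)$ for an integer $N\geq1$, and
\[
\delta(V\rtimes C)=1-\frac1m+\frac{re}{p}=1-\frac1m+N\Big(1-\frac1p\Big).
\]
The bound $13/6$ leaves three possibilities.
\begin{itemize}
\item $N=1$. Then $1\leq p-r\leq p-1$, and $m\geq(q-1)/(p-1)$ is larger than both sides of (\ref{r-cong}). So $p-r=p^b$, which gives $r=p-1$ and $m=q-1$.
\item $N=2$ and $p=2$. Since $e$ is odd we have $r=2$, contrary to (\ref{r-cong}).
\item $N=2$, $p=3$ and $m\in\{4,5\}$. For $m=5$ we would have $e=16$, which does not divide $re=4$. So $(q,m)=(9,4)$ and $r=2$.
\end{itemize}
In the two cases that occur, $r=p-1$ and $j=q-q/p-1$. If $\Phi(P)=1$ the proof is complete, so we assume that $\Phi(P)\neq1$. If $(q,m)=(9,4)$, then $\delta(\Phi(P))\geq\frac23(j+1)=4$, and (\ref{delta}) gives $\delta(G)\geq\frac{25}{12}+\frac{4}{36}>\frac{13}{6}$. Therefore
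\[
m=q-1,\qquad\bar\delta:=\delta(V\rtimes C)=2-\frac1p-\frac1{q-1}.
\]

\smallskip
{\bf Step 5: $q>4$.} We first show that $P$ is abelian. Otherwise $[P,P]/[P,P]^p[P,[P,P]]$ has an irreducible quotient $Z$, and the commutator gives a $C$-equivariant surjection $\bigwedge^2V\rightarrow Z$. We compare eigenvalues by means of lemma \ref{tame}. For some $0\leq a<b<n$, the number $p^a+p^b$ must be congruent modulo $q-1$ to $0$ or to one of $1,p,\ldots,p^{n-1}$. This is impossible, since $p^a+p^b$ is not a power of $p$ and is less than $q-1$ when $q>4$.

Let $p^\ell$, with $\ell\geq2$, be the exponent of $P$. The factors $P^{p^{l-1}}/P^{p^l}$, for $1\leq l\leq\ell$, are nonzero quotients of $V$, so they are isomorphic to $V$. The ramification subgroups are $C$-stable with elementary abelian successive quotients, hence they are exactly the groups $P^{p^l}$. The lower and upper jumps of $P$ are related by
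\[
j_1=u_1=j,\qquad j_l-j_{l-1}=q^{l-1}(u_l-u_{l-1}).
\]
The $u_l$ are also the upper jumps of a cyclic quotient of order $p^\ell$, so they satisfy (\ref{schmid}). We have
\begin{equation}\label{homocyclic}
\delta(G)=\bar\delta+\sum_{l=2}^{\ell}\frac{j_l+1}{q^l}>\bar\delta+\frac{u_\ell-j}{q}.
\end{equation}
If $p$ is odd, then $\bar\delta\geq37/24$ and $u_\ell-j\geq2j\geq10q/9$, so $\delta(G)>13/6$.

Hence $p=2$, $q\geq8$, $j=q/2-1$ and $\bar\delta\geq19/14$. Since $\frac{19}{14}+\frac78>\frac{13}{6}$, it follows from (\ref{homocyclic}) that $u_\ell<j+m$. As $4j\geq j+m$, we get $\ell=2$. By lemma \ref{tame}, applied to the subgroup $P^2$, we have $u_2\equiv j_2\equiv-2^a \pmod m$ for some $0\leq a<n$. Both $u_2$ and $m-2^a$ lie in the interval $[j,j+m)$, so $u_2=m-2^a\leq2j$. By (\ref{schmid}), $u_2=2j$. Now (\ref{homocyclic}) gives
\[
\delta(G)=2-\frac{1}{q-1}-\frac1{2q},
\]
and (\ref{exceptional}) holds.

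\smallskip
{\bf Step 6: $q=4$.} Here $p=2$, $m=3$ and $j=1$. Since $V$ is irreducible, every element of $P$ outside $\Phi(P)$ has $i(\sigma)=2$. By (\ref{coset}) the same would hold in a quotient $\Z/4\Z\times\Z/2\Z$ of $P$, so lemma \ref{eight}(a) shows that there is no such quotient. Hence $[P,P]=\Phi(P)$ has index $4$. A non-abelian $2$-group with this property is dihedral, semidihedral or generalized quaternion \cite[Ch.~5, Thm.~4.5]{Go}, and among these only $Q_8$ has an automorphism of order $3$. So $G\cong\mathrm{SL}_2(\F_3)$. If $z$ is its central involution, then
\[
\delta(G)=\frac{28+i(z)}{24},
\]
and $i(z)\geq6$ by lemma \ref{eight}(b).

Let $L=k((t))$, $M=L^{\langle z\rangle}$ and $K=L^G$. By lemma \ref{normal-form} we can write $M=k((1/y))$, so that $\mathrm{Gal}(M/K)\cong A_4$ acts on $y$ as the affine group of $\F_4$. The extension $w^2+w=y^3$ of $M$ is also Galois over $K$ with group $\mathrm{SL}_2(\F_3)$, this being the automorphism group of the supersingular elliptic curve. Consider the exact sequence of low degree terms
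\[
H^1(K,\Z/2\Z)\longrightarrow H^1(M,\Z/2\Z)^{A_4}\longrightarrow H^2(A_4,\Z/2\Z)=\Z/2\Z .
\]
Both quadratic extensions of $M$ have nonzero image on the right. So $L$ is given by $w^2+w=y^3+f$, with $f\in K$. Since $i(z)\neq4$, the class of $f$ is nontrivial, and it has an odd jump $u\geq1$ over $K$. The only positive upper jump of $M/K$ is $1/3$, so by Herbrand's theorem $f$ has jump $12u-3$ over $M$. Therefore $i(z)=12u-2$. The bound on $\delta(G)$ forces $u=1$ and $\delta(G)=19/12$, so (\ref{exceptional}) holds.
\end{proof}

\section{Global Results}\label{global}

We return to a curve $X$ of genus $g\geq2$ over $k$ and a subgroup $G$ of $\Aut(X)$.

\begin{theorem}\label{main}
Suppose that $|G|>12(g-1)$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $(X,G)$ has a deformation over some $A\in\mathcal{C}$ in which $p\neq0$;
\item[(ii)] the local action of every stabilizer is of one of the types {\rm (I), (II), (III)} of \ref{types};
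\item[(iii)] $(X,G)$ lifts to characteristic zero.
\end{enumerate}
Thus $\nu(X,G)=0$ if {\rm (ii)} holds, and $\nu(X,G)=p$ otherwise. If $|G|>84(g-1)$, then $\nu(X,G)=p$.
\end{theorem}
\begin{proof}
Condition (ii) implies (iii) by proposition \ref{lift} and theorem \ref{locglob}, and (iii) clearly implies (i). Assume (i). Let $g_0$ be the genus of $X/G$, and let $\delta_1,\ldots,\delta_r$ be the invariants $\delta$ of the stabilizers, one for each branch point. By the Riemann--Hurwitz formula,
\[
0<2g_0-2+\sum_{l=1}^r\delta_l=\frac{2g-2}{|G|}<\frac16 .
\]
Every $\delta_l$ is at least $1/2$. Hence $g_0=0$ and $2<\sum_l\delta_l<13/6$, so theorem \ref{classification} applies to every stabilizer.

Suppose that $\delta_1$ satisfies (\ref{exceptional}). Then there is a second branch point. In characteristic $2$ a tame branch point has $\delta\geq2/3$ and a wild one has $\delta\geq1$. So $\sum_l\delta_l\geq\frac32+\frac23=\frac{13}{6}$, a contradiction. This proves (ii).

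The last assertion follows from Hurwitz's theorem, applied to the generic fibre of a lifting to characteristic zero.
\end{proof}

\begin{cor}\label{hurwitz}
Let $S$ be a nonempty connected scheme, and let $\mathcal{X}\rightarrow S$ be a smooth proper curve with geometrically connected fibres of genus $g\geq2$. If a finite subgroup $G$ of $\Aut_S(\mathcal{X})$ has order greater than $84(g-1)$, then $S$ is an $\F_p$-scheme for some prime $p$.
\end{cor}
\begin{proof}
The automorphism scheme of $\mathcal{X}$ is finite and unramified over $S$ \cite[Thm.~1.11]{DM}. Since $S$ is connected, $G$ acts faithfully on every fibre. It is enough to show that every point $s\in S$ has a neighbourhood on which some prime vanishes. Near $s$, the curve and the action come from a scheme of finite type over $\Z$, so we may assume that $S$ is noetherian. By Hurwitz's theorem, the residue field at $s$ has positive characteristic $p$.

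Suppose that $p\neq0$ in $\O_{S,s}$. Then $p\neq0$ in an Artin quotient $A_0$ of this ring. There is a faithfully flat local Artin $A_0$-algebra $A$ with algebraically closed residue field $k$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. It is a $W$-algebra in which $p\neq0$, and $\mathcal{X}_A$ contradicts theorem \ref{main}.
\end{proof}

\subsection{Examples}
The first two families are among the examples of \cite{Ko}.

\smallskip
{\bf 1. Fermat curves.} Let $q>2$ be a power of $p$. The Fermat curve of degree $q+1$ has genus $q(q-1)/2$, and its automorphism group has order $q^3(q^3+1)(q^2-1)$. For the whole group, and for each of its subgroups of order greater than $84(g-1)$, the deformation ring is killed by $p$. For $q=3$ the curve is isomorphic to the reduction of Klein's quartic. It therefore has a wildly ramified group of $168=84(g-1)$ automorphisms with $\nu=0$, and the constant $84$ in theorem \ref{main} is sharp even for wild actions.

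\smallskip
{\bf 2. Elementary abelian covers of $\mathbb{P}^1(k)$.} Let $X$ be the curve $y^q-y=f(x)$, where $f$ is a polynomial of degree $j$ prime to $p$, and assume that $g=(q-1)(j-1)/2\geq2$. The group $V=\F_q$ acts by translations of $y$, with $i(\sigma)=j+1$ at infinity. No nontrivial subquotient of this local action is weakly ramified, so \cite{CM} does not apply to it. By theorem \ref{congruence}, $\nu(X,V)=p$ unless $q/p$ divides $j+1$. For $q>4$, $q\neq p$ and $f=x^{q-q/p-1}$, proposition \ref{lift} gives $\nu(X,V)=0$. So the power of $p$ in theorem \ref{congruence} cannot be increased.

\smallskip
{\bf Comparison with the work of Cornelissen--M\'ezard.} Consider a weakly ramified local action with $P\neq1$ that lifts to a ring in which $p\neq0$. Then $P$ is elementary abelian with jump $1$, and $C$ acts faithfully on it. Theorem \ref{congruence} shows that $|P|/p$ divides $2$, so $|P|=p$ or $|P|=4$. In the first case lemma \ref{tame} gives $m\leq2$, and in the second case $m$ is $1$ or $3$. Thus $G$ is $\Z/p\Z$, the dihedral group of order $2p$, or, for $p=2$, one of $(\Z/2\Z)^2$ and $A_4$. This is the list of \cite{CM}, obtained here without computing a versal deformation.

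\end{document}
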